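\documentclass[twocolumn,aps,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Sharp lower bound on the enhancement of the scissors mode of an expanding Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically the free expansion of a rotating Thomas-Fermi condensate released from an arbitrary harmonic trap. We prove that the asymptotic amplification of the scissors mode always exceeds $\sqrt{3/2}$, and that every larger value occurs in some trap. The factor close to 2 found numerically for elongated traps tends to $\sqrt{1+\pi^2/4}\simeq1.862$ for a thin cigar and to $1.927$ for a sphere, whereas the amplification diverges for oscillations in the plane of a thin disk. We also prove that, for any nonzero angular velocity at release, the cloud turns by more than $\pi/4$ and less than $\pi/2$, and that both constants are optimal.
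\end{abstract}

\maketitle

The scissors mode is a standard probe of irrotational flow in quantum gases. It was predicted and observed in trapped Bose-Einstein condensates (BECs) \cite{gos,marago}, it gives access to the moment of inertia \cite{zambelli}, and it has since been studied in dipolar droplets \cite{droplets} and in fluids with other equations of state \cite{marchukov}. The angle of the cloud is usually measured after a time of flight, so one needs to know how the expansion transforms it.

Edwards {\it et al.} \cite{edwards} showed that a slowly rotating BEC avoids a circular cross section during the expansion by turning through approximately $\pi/2$. This behavior was observed in Bose \cite{foot} and Fermi \cite{clancy} gases. Modugno {\it et al.} \cite{modugno} then found that a scissors oscillation emerges from this turn with a larger amplitude. They fitted numerical solutions to a linear law, which can be derived analytically in the isotropic two-dimensional limit \cite{castin2d}. For the cylindrical traps they examined, the amplification approached a value near 2, apparently independent of the geometry. Later work includes an approximate formula for the angle of an elongated unitary Fermi gas \cite{schaefer}, a general matrix description of BECs in rotating traps \cite{meister}, and theorems on the long-time behavior of gas ellipsoids \cite{sideris}. Integrable cases are known for the monatomic gas \cite{gaffet}, whose equation of state differs from that of a BEC. To our knowledge, the amplification of a three-dimensional BEC has been neither evaluated analytically nor bounded.

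In this paper we determine its full range. We prove that the asymptotic amplification factors of all harmonic traps form exactly the interval $(\sqrt{3/2},\infty)$. We also evaluate the factor in four limiting geometries, which reproduces the value found in \cite{modugno} and shows that it is not universal. Our starting point is a law for the angle that holds at any angular velocity and confines the total rotation between $\pi/4$ and $\pi/2$. All the results are exact within zero-temperature Thomas-Fermi hydrodynamics.

After the trap is switched off at $t=0$, the density $n$ and the irrotational velocity ${\bf v}$ obey
\begin{equation}
\partial_t n+{\bm\nabla}\cdot(n{\bf v})=0,\quad
m(\partial_t+{\bf v}\cdot{\bm\nabla}){\bf v}=-g{\bm\nabla}n,
\label{eq:hydro}
\end{equation}
where $m$ is the atomic mass and $g>0$ the coupling constant. We use the affine solutions of Ovsiannikov and Dyson \cite{dyson}, known for BECs as scaling solutions \cite{scaling,meister}. The fluid element labeled by a point ${\bf s}$ of the unit ball sits at $(x,y)^T=M(t)(s_x,s_y)^T$, $z=c(t)s_z$, where the density is $n_0P(t)(1-|{\bf s}|^2)$. Here $P=A_0c_0/(Ac)$, $A=\det M$, and the subscript 0 denotes values at release. We measure velocities in units of $\sqrt{2gn_0/m}$, so that lengths have the dimension of time. Equations (\ref{eq:hydro}) then reduce to $\ddot M=P(M^T)^{-1}$ and $\ddot c=P/c$.

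We describe $M$ by two complex numbers $u_\pm$, setting $x+iy=(u_+\zeta+u_-\bar\zeta)/2$ with $\zeta=s_x+is_y$. Their moduli are the sum and the difference of the semiaxes in the $x$-$y$ plane, combinations familiar from Riemann's theory of fluid ellipsoids \cite{chandra}. The long axis forms the angle $\frac12\arg w$ with the $x$-axis, where $w=u_+u_-$. Passing from $M$ to its cofactor matrix reverses the sign of $u_-$, and therefore
\begin{equation}
\ddot u_\pm=\pm q\,u_\pm,\qquad q=P/A,
\label{eq:u}
\end{equation}
with $A=(|u_+|^2-|u_-|^2)/4$. We also define
\[
I=\frac{|u_+|^2+|u_-|^2}{2},\quad
T=\frac{|\dot u_+|^2+|\dot u_-|^2}{2},\quad h_c=\frac{\dot c}{c}.
\]
Differentiation gives
\begin{equation}
\ddot I=2T+4P,\quad \dot T=2q\dot A,\quad \dot P=-q\dot A-Ph_c .
\label{eq:virial}
\end{equation}
Thus $T+\dot c^2+2P$ is conserved. This bounds the velocities from above and $Ac$ from below, so the solution exists for all times.

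Let the cloud be released with instantaneously stationary semiaxes $a_0>b_0$ and $c_0$, at an angle $\theta_0$ and with angular velocity $\Omega_0$ about $z$. This covers the scissors mode to first order in its amplitude, and the vortex-free stationary states of a rotating trap \cite{recati} at finite $\Omega_0$. In axes turned by $\theta_0$ the initial conditions are $\dot c(0)=0$ and
\begin{equation}
u_\pm(0)=a_0\pm b_0,\quad
\dot u_\pm(0)=i(1\mp k)\Omega_0u_\pm(0),
\label{eq:init}
\end{equation}
where $k=2A_0/I_0$, so that $1\pm k=u_\pm^2(0)/I_0$. The factors $1\mp k$ are fixed by irrotationality, that is by the symmetry of $M^T\dot M$, which reads
\begin{equation}
{\rm Im}(\bar u_+\dot u_+)={\rm Im}(\bar u_-\dot u_-).
\label{eq:irrot}
\end{equation}
Both sides are conserved by Eq.\ (\ref{eq:u}).

Irrotationality leads to a linear equation for $w$. By Eq.\ (\ref{eq:irrot}),
\[
\dot I=\bar u_+\dot u_++u_-\dot{\bar u}_-
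=u_+\dot{\bar u}_++\bar u_-\dot u_- .
\]
We multiply the first form by $u_+\dot u_-$ and the second by $\dot u_+u_-$, and add. Since $\ddot w=2\dot u_+\dot u_-$, the result is
\begin{equation}
I\ddot w-\dot I\dot w+2Tw=0 .
\label{eq:w}
\end{equation}
The coefficients are real and even in $\Omega_0$. Let $X_c$ and $X_s$ be the real solutions of Eq.\ (\ref{eq:w}) with initial value and slope $(1,0)$ and $(0,1)$. Then $w=w(0)(X_c+2i\Omega_0X_s)$, and the angle $\theta$ of the long axis in the laboratory satisfies
\begin{equation}
\tan 2(\theta-\theta_0)=2\Omega_0F(t),\qquad F=X_s/X_c .
\label{eq:law}
\end{equation}

Our first result is that, for every $\Omega_0$ including zero, $X_s>0$ for $t>0$, and $1/F$ decreases strictly from $+\infty$ to a finite negative limit $1/F_\infty$. Hence $1/F$ vanishes at a unique time $t_c$. For $\Omega_0\neq0$ the cloud turns monotonically, it has turned by $\pi/4$ at $t_c$, and its final angle obeys
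\begin{equation}
\frac{\pi}{4}<|\theta_\infty-\theta_0|<\frac{\pi}{2}.
\label{eq:turn}
\end{equation}

To prove this we consider $W=\dot I-2tT$, which vanishes at release. Equations (\ref{eq:virial}) give $\dot W=4P+4t\dot P+4tPh_c$. Since $\dot c>0$ for $t>0$,
\[
W(t)=4tP+4\int_0^t t'Ph_c\,dt'>0 .
\]
Now set $Y=X_s/t$ and $Z=(t\dot X_s-X_s)/I$, with $Y(0)=1$ and $Z(0)=0$. Equation (\ref{eq:w}) becomes
\begin{equation}
\dot Y=IZ/t^2,\qquad \dot Z=tWY/I^2 .
\label{eq:YZ}
\end{equation}
As long as $Y>0$ both functions increase, so they are positive and increasing for all $t>0$. The Wronskian of $X_c$ and $X_s$ is $I/I_0$, and hence
\[
\frac{d}{dt}\frac1F=-\frac{I}{I_0X_s^2}=-\frac{\dot Y}{I_0ZY^2}<0 .
\]
Integrating, and using the monotonicity of $Z$, we see that the limit is finite:
\begin{equation}
0<\frac1{F(t)}-\frac1{F_\infty}\le\frac{1}{I_0Y(t)Z(t)} .
\label{eq:tail}
\end{equation}
Finally, Eq.\ (\ref{eq:w}) gives $d(\dot X_c/I)/dt=-2TX_c/I^2$. If $X_c$ stayed positive, $\dot X_c/I$ would eventually remain below a negative constant. The same would be true of $\dot X_c$, because $I\ge I_0$, which is a contradiction. So $X_c$ vanishes at some time, and the limit of $1/F$ is negative.

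Neither constant in Eq.\ (\ref{eq:turn}) can be improved. For $\Omega_0\to0$ at fixed $t>t_c$, Eq.\ (\ref{eq:law}) gives $|\theta-\theta_0|\to\pi/2$. For $a_0\to b_0$ at fixed $\Omega_0(a_0-b_0)\neq0$, the initial data (\ref{eq:init}) converge. So do $1/F$, $Y$ and $Z$ at any fixed $t>0$, with $YZ>0$ in the limit by Eq.\ (\ref{eq:YZ}). Then Eq.\ (\ref{eq:tail}) keeps $1/F_\infty$ bounded while $|\Omega_0|\to\infty$, and the total rotation tends to $\pi/4$. The final angles of $55^\circ$--$60^\circ$ reported in \cite{foot} lie within these bounds.

We now specialize to a small scissors oscillation in a trap with frequencies $\omega_x<\omega_y$ and arbitrary $\omega_z>0$. In our units $(a_0,b_0,c_0)=(\omega_x^{-1},\omega_y^{-1},\omega_z^{-1})$. After a holding time $t_h$ the angle is $\theta_0=\theta_{0i}\cos\omega_{sc}t_h$, with $\omega_{sc}^2=\omega_x^2+\omega_y^2$ \cite{gos}, and $\Omega_0=d\theta_0/dt_h$. Let $\phi$ be the tilt of the long axis, measured from the $x$-axis for $t<t_c$ and from the $y$-axis for $t>t_c$. To first order Eq.\ (\ref{eq:law}) gives $\phi=\theta_0+F\Omega_0$, which is the form fitted in \cite{modugno}. The amplitude is therefore multiplied by
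\begin{equation}
G(t)=\sqrt{1+\omega_{sc}^2F^2(t)},
\label{eq:G}
\end{equation}
where from now on $F$ is evaluated at $\Omega_0=0$.

By the result above, $G$ rises from 1, diverges at $t_c$, and then decreases strictly to a limit $G_\infty$. The limits $t\to\infty$ and $\Omega_0\to0$ of $F$ can be taken in either order. Indeed, at $\Omega_0=0$ the function $I$ grows as $t^2$, so $YZ\to\infty$ by Eq.\ (\ref{eq:YZ}). A large fixed $t$ then makes the right side of Eq.\ (\ref{eq:tail}) arbitrarily small for all sufficiently small $\Omega_0$.

Our main result is the following estimate, valid in every trap. With $\epsilon=\omega_x/\omega_y$ and $\Lambda=\omega_z/\omega_{sc}$,
\begin{equation}
\frac32+\frac{\epsilon^4(2+\epsilon)}{(1+\epsilon^2)(1+2\epsilon)}
<G_\infty^2<1+\frac{8}{\pi}(2+\Lambda^2).
\label{eq:main}
\end{equation}
In particular $G(t)>\sqrt{3/2}$ at all times after $t_c$. To prove Eq.\ (\ref{eq:main}) we express $F_\infty$ through the bounded solutions of Eq.\ (\ref{eq:u}), and control these by monotone quadratic forms.

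We first need some properties of the nonrotating expansion. Here $u_\pm=a\pm b$, where $a$ and $b$ are the semiaxes along $x$ and $y$. They obey $\ddot a=P/a$ and $\ddot b=P/b$, and $A=ab$, $I=a^2+b^2$. Since $X_c\propto a^2-b^2$, the function $u_-$ changes sign only at $t_c$. Before $t_c$ it is concave and starts at rest, so it decreases. After $t_c$ it is convex and stays negative forever, so it again decreases. Thus $\dot a\le\dot b$. Moreover $d(b\dot b-a\dot a)/dt=\dot b^2-\dot a^2\ge0$, so that $a\dot a\le b\dot b$. In terms of $h_a=\dot a/a$, $h_b=\dot b/b$ and $\xi=b/a$, these two inequalities read
\begin{equation}
0\le h_a\le\min(\xi,\xi^2)\,h_b .
\label{eq:order}
\end{equation}

The three semiaxes are strictly convex and increasing, with velocities below $\sqrt2$. They therefore grow linearly, and $q=O(t^{-5})$ locally uniformly in the trap frequencies. Iteration of
\begin{equation}
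f_\pm(t)=1\pm\int_t^\infty(t'-t)\,q f_\pm\,dt'
\label{eq:volterra}
\end{equation}
yields solutions of $\ddot f_\pm=\pm qf_\pm$ with $f_\pm\to1$ and $\dot f_\pm=O(t^{-4})$. These functions and their derivatives depend continuously on the frequencies, and
\begin{equation}
|f_\pm-1|\le e^\sigma-1,\qquad \sigma=\int_0^\infty tq\,dt .
\label{eq:sigma}
\end{equation}
Clearly $f_+$ is positive and decreasing. We set $r_\pm=\mp\dot f_\pm/f_\pm$ and $R_\pm=r_\pm(0)$.

The central step is to show that $f_-$ is positive and increasing on $[0,\infty)$, with
\begin{equation}
R_-^2\le\frac{2(1+2\epsilon)}{a_0^2(1+2\epsilon^3)},\qquad
r_-(t)\le\frac{P}{a\dot b}.
\label{eq:Rminus}
\end{equation}
For this purpose we write $f=f_-$ and introduce
\begin{equation}
N=\alpha\dot f^2+2\beta f\dot f-2Pf^2,
\label{eq:N}
\end{equation}
where
\[
\alpha=(a-b)^2+\eta b^2,\quad \beta=\dot A+\eta b\dot a,\quad
\eta=\frac{3}{1+2\xi}.
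\]
Using $\ddot f=-qf$ we have
\begin{align*}
\dot N={}&(\dot\alpha+2\beta)\dot f^2
+2(\dot\beta-q\alpha-2P)f\dot f\\
&-2(q\beta+\dot P)f^2 .
\end{align*}
Equations (\ref{eq:virial}) and the relation $\ddot A=qI+2\dot a\dot b$ give
\begin{align*}
\dot\alpha+2\beta&=\dot I+\dot\eta b^2+2\eta b(\dot a+\dot b),\\
\dot\beta-q\alpha-2P&=(2+\eta)\dot a\dot b+\dot\eta b\dot a,\\
q\beta+\dot P&=P(\eta h_a-h_c).
\end{align*}
Collecting terms, we find
\begin{align}
\dot N-\eta h_aN={}&\big[b^2H+2a\dot a
+\eta(2b\dot b-a\dot a+4b\dot a)\big]\dot f^2\nonumber\\
&+2b\dot aHf\dot f+2Ph_cf^2,
\label{eq:Ndot}
\end{align}
where $H=2h_b+\dot\eta-\eta(1+\eta)h_a$. Since $\dot\xi=\xi(h_b-h_a)$,
\[
(1+2\xi)^2H=(2+2\xi+8\xi^2)h_b-12h_a .
\]
By Eq.\ (\ref{eq:order}) this is at least $2(1-\xi)(1+2\xi)h_b$ for $\xi\le1$, and at least $2(\xi-1)(4\xi-1)h_b$ for $\xi\ge1$. Hence $H\ge0$, and all three coefficients in Eq.\ (\ref{eq:Ndot}) are nonnegative.

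Let $(t_*,\infty)$, with $t_*\ge0$, be the largest half-line on which $f>0$. There $\dot f=\int_t^\infty qf\,dt'>0$, so $N\exp(-\int_0^t\eta h_a\,dt')$ is nondecreasing. It tends to zero, because $\alpha=O(t^2)$, $\beta=O(t)$ and $P\to0$. Thus $N\le0$ for $t\ge t_*$. A zero of $f$ at $t_*$ would give $N=\alpha\dot f^2>0$ there, so $t_*=0$ and $f(0)>0$. We conclude that $\alpha r_-^2+2\beta r_-\le2P$ at all times. Equation (\ref{eq:Rminus}) follows from $\alpha(0)=a_0^2(1+2\epsilon^3)/(1+2\epsilon)$ and $\beta\ge a\dot b$.

We can now express $F_\infty$ through $R_\pm$. Let $C_\pm$ and $S_\pm$ solve $\ddot f=\pm qf$ with initial value and slope $(1,0)$ and $(0,1)$. Equations (\ref{eq:u}) and (\ref{eq:init}) give $u_\pm=u_\pm(0)[C_\pm+i(1\mp k)\Omega_0S_\pm]$. Forming $w=u_+u_-$ and letting $\Omega_0\to0$, we obtain
\[
F=\frac{1-k}{2}\,\frac{S_+}{C_+}+\frac{1+k}{2}\,\frac{S_-}{C_-}.
\]
Both $|C_\pm|$ diverge as $t\to\infty$, since the constancy of the Wronskian with $f_\pm$ gives $\dot C_\pm(\infty)=-\dot f_\pm(0)\neq0$. The combinations $C_\pm\mp R_\pm S_\pm=f_\pm/f_\pm(0)$ stay bounded. Hence $S_\pm/C_\pm\to\pm1/R_\pm$, and
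\begin{equation}
|F_\infty|=-F_\infty=\frac{1+k}{2R_-}-\frac{1-k}{2R_+}.
\label{eq:Finf}
\end{equation}
The Riccati equations $\dot r_\pm=-q\pm r_\pm^2$ integrate to
\begin{equation}
r_\pm(t)=Q(t)\mp\int_t^\infty r_\pm^2\,dt',\quad
Q(t)=\int_t^\infty q\,dt',
\label{eq:riccati}
\end{equation}
so that $0<r_+<Q<r_-$ at all times.

The two terms of Eq.\ (\ref{eq:Finf}) nearly cancel in an anisotropic trap, so the lower bound also requires a comparison of $R_+$ with $R_-$ in the opposite direction. It is supplied by the forms
\[
N_\pm=(I\pm2A)\dot f_\pm^2\mp2\dot Af_\pm\dot f_\pm-2Pf_\pm^2 .
\]
They vanish at infinity, and the same differentiation as above gives $\dot N_\pm=f_\pm^2D_\pm$, with
\[
D_\pm=\dot Ir_\pm^2+4\dot a\dot b\,r_\pm+2Ph_c .
\]
Integration over the whole expansion yields
\begin{equation}
2-(a_0\pm b_0)^2R_\pm^2=\int_0^\infty\frac{f_\pm^2(t)}{f_\pm^2(0)}\,D_\pm\,dt .
\label{eq:sumrule}
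\end{equation}
For $t>0$ we have $D_->D_+>0$, while $f_-$ increases and $f_+$ decreases. The integral is therefore larger for the lower sign, that is
\begin{equation}
(a_0-b_0)R_-<(a_0+b_0)R_+ .
\label{eq:compare}
\end{equation}

Inserting Eq.\ (\ref{eq:compare}) in Eq.\ (\ref{eq:Finf}) gives $|F_\infty|>b_0(a_0+b_0)/(I_0R_-)$. With $\omega_{sc}^2=I_0/A_0^2$ and Eq.\ (\ref{eq:Rminus}) we arrive at
\[
\omega_{sc}^2F_\infty^2>
\frac{(1+\epsilon)^2(1+2\epsilon^3)}{2(1+\epsilon^2)(1+2\epsilon)},
\]
which is the lower bound in Eq.\ (\ref{eq:main}).

For the upper bound we use the scale factors $(\lambda_x,\lambda_y,\lambda_z)=(a/a_0,b/b_0,c/c_0)$, in terms of which \cite{scaling}
\begin{equation}
\ddot\lambda_i=\frac{\omega_i^2}{\lambda_i\lambda_x\lambda_y\lambda_z},\qquad
q=\frac{k\,\omega_{sc}^2}{2\lambda_x^2\lambda_y^2\lambda_z}.
\label{eq:lambda}
\end{equation}
Since all $\lambda_i\ge1$, we have $d^2\ln\lambda_i/dt^2\le\omega_i^2$ and $\lambda_i\le\exp(\omega_i^2t^2/2)$. A Gaussian integral then gives $Q(0)\ge k\omega_{sc}[\pi/(16+8\Lambda^2)]^{1/2}$. On the other hand, Eqs.\ (\ref{eq:Finf}) and (\ref{eq:riccati}) imply $|F_\infty|<k/R_-<k/Q(0)$. This completes the proof of Eq.\ (\ref{eq:main}).

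To see how the amplification depends on the trap, we evaluate it in four limiting geometries: i) a thin cigar, $\omega_x\ll\omega_y=\omega_z$; ii) a thin disk tilting about an axis in its own plane, $\omega_x,\omega_z\ll\omega_y$; iii) a nearly spherical cloud; iv) a thin disk oscillating in its own plane, $\Lambda\gg1$. The results are
\begin{subequations}
\label{eq:limits}
\begin{align}
\text{i)}\quad&G_\infty\to\sqrt{1+\pi^2/4}\simeq1.862,\label{eq:cigar}\\
\text{ii)}\quad&G_\infty\to\sqrt{3/2}\simeq1.225,\label{eq:slab}\\
\text{iii)}\quad&G_\infty\to\sqrt{1+48/B^2}\simeq1.927,\label{eq:sphere}\\
\text{iv)}\quad&G_\infty=[1+o(1)]\sqrt2\,\Lambda/\ln\Lambda,\label{eq:disk}
\end{align}
\end{subequations}
where $B=\sqrt\pi\,\Gamma(1/3)/\Gamma(5/6)$, and the last formula holds uniformly in $\epsilon$. To derive them we use Eq.\ (\ref{eq:riccati}) to rewrite Eq.\ (\ref{eq:Finf}) as
\begin{equation}
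|F_\infty|=\frac{k}{2R_+}+\frac{k}{2R_-}
-\int_0^\infty\frac{r_+^2+r_-^2}{2R_+R_-}\,dt .
\label{eq:Fsplit}
\end{equation}
Below, $\kappa$ and $K$ stand for positive constants independent of time and of the parameters being varied.

For cases i) and ii) we set $\omega_y=1$ and let $\epsilon=1/a_0\to0$, with $\omega_z$ tending to a finite limit. The solutions of Eq.\ (\ref{eq:lambda}) converge on bounded time intervals. By convexity, $\dot b\ge\kappa$ for $t\ge1$, and $b\ge\kappa(1+t)$. Since $P\le1/b$ and $r_-$ decreases, Eq.\ (\ref{eq:Rminus}) gives $a_0r_\pm\le K/(1+t)$. We also have $a_0q=\ddot b/\lambda_x\le b^{-2}$ and $\lambda_x\to1$. Dominated convergence in Eq.\ (\ref{eq:riccati}) now shows that $a_0r_\pm\to v-\dot b$, where $b$ refers to the limiting motion and $v=\dot b(\infty)$. As $ka_0\to2$, dominated convergence in Eq.\ (\ref{eq:Fsplit}) gives
\begin{equation}
\omega_{sc}|F_\infty|\to\frac2v-\frac1{v^2}\int_0^\infty(v-\dot b)^2dt .
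\label{eq:thin}
\end{equation}

For the cigar $\ddot b=b^{-3}$, so $b=\sqrt{1+t^2}$ and $v=1$. The integral equals $2-\pi/2$, and the limit (\ref{eq:thin}) is $\pi/2$. For the tilting disk $\ddot b=b^{-2}$. Setting $b=\cosh^2\chi$ we have $\dot b=\sqrt2\tanh\chi$, $dt=\sqrt2\cosh^2\chi\,d\chi$ and $v=\sqrt2$. The integral equals $2\sqrt2\int_0^\infty e^{-2\chi}d\chi=\sqrt2$, and the limit is $1/\sqrt2$. This proves Eqs.\ (\ref{eq:cigar}) and (\ref{eq:slab}).

In case iii) we let all frequencies tend to 1. Then $k\to1$, and by continuity $|F_\infty|\to1/R_-$, evaluated for the sphere. There $\ddot b=b^{-4}$, $\dot b^2=\frac23(1-b^{-3})$ and $q=b^{-5}$. Direct differentiation shows that $\ddot f=-qf$ is solved by $b\dot b$, and also by the bounded function
\[
\frac{f_-(t)}{f_-(0)}=1+\frac{b\dot b}{2}\int_t^\infty\frac{dt'}{b^2}.
\]
Thus $R_-=\frac12\int_0^\infty b^{-2}dt$. With $b^{-3}$ as integration variable this is a beta integral, equal to $B/(2\sqrt6)$. Since $\omega_{sc}^2\to2$, Eq.\ (\ref{eq:sphere}) follows.

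In case iv) we set $\omega_{sc}=1$, so that $\omega_y^2\ge1/2$, and we write $L=\ln\Lambda$. In the time variable $\Lambda t$, the equation for $\lambda_z$ tends to the one just solved in case ii), whose final slope is $\sqrt2$. Convexity and the bound $\dot c\le\sqrt2$ then imply that $\lambda_z\ge\kappa(1+\Lambda t)$, and that $\lambda_z/(\Lambda t)\to\sqrt2$ whenever both $\Lambda$ and $\Lambda t$ diverge. With $t_1=\Lambda/L^2$ we therefore have
\[
\int_0^{t_1}\frac{dt}{\lambda_z}=[1+o(1)]\frac{\sqrt2\,L}{\Lambda}.
\]
Equation (\ref{eq:lambda}) now gives $\lambda_{x,y}=1+O(1/L)$ for $t\le t_1$, and $\dot\lambda_y(t_1)\ge\kappa L/\Lambda$. By convexity of $\lambda_y$, at all times
\[
q\le\frac{Kk}{(1+\Lambda t)(1+Lt/\Lambda)^2}.
\]
It follows that $Q(t_1)=O(k\ln L/\Lambda)$ and $\sigma=O(k/L)$. Consequently $Q(0)=[1+o(1)]kL/(\sqrt2\Lambda)$, while Eqs.\ (\ref{eq:volterra}) and (\ref{eq:sigma}) give $r_\pm=[1+O(1/L)]Q$ uniformly in time. Since $\int_0^\infty Q^2dt\le\sigma Q(0)$, the integral in Eq.\ (\ref{eq:Fsplit}) is smaller than the other terms by a factor $O(1/L)$. Hence $|F_\infty|=[1+o(1)]k/Q(0)$, which is Eq.\ (\ref{eq:disk}).

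These limits determine the range of the amplification. The factor $G_\infty$ is continuous on the connected set of traps with $\omega_x<\omega_y$. It exceeds $\sqrt{3/2}$ by Eq.\ (\ref{eq:main}), approaches this value by Eq.\ (\ref{eq:slab}), and is unbounded by Eq.\ (\ref{eq:disk}). It therefore takes exactly the values in $(\sqrt{3/2},\infty)$. Equations (\ref{eq:main}) and (\ref{eq:disk}) also show that in every trap $G_\infty$ lies between two absolute positive multiples of $1+\Lambda/\ln(2+\Lambda)$. Its order of magnitude is thus set by the confinement along the rotation axis, whatever the anisotropy in the plane.

The elongated traps of \cite{modugno} have $\omega_y=\omega_z$, and the two ends of this family are the cigar and the sphere. The values (\ref{eq:cigar}) and (\ref{eq:sphere}) differ by less than $4\%$, in agreement with the nearly constant factor found there. Throughout the family $\Lambda<1$, so Eq.\ (\ref{eq:main}) gives $G_\infty<3$. The roughly tenfold enhancement obtained in that work after 23~ms is therefore a transient on the decreasing branch of $G(t)$.

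Finally, we note the scope of these results. The factor $G$ describes the linear response, with the small-amplitude limit taken before the limits (\ref{eq:limits}). At finite angular velocity one has to use Eq.\ (\ref{eq:law}), whose angle always remains bounded. Quantum pressure has been neglected, which requires $gn_0$ to be much larger than every $\hbar\omega_i$. We have not determined whether $G_\infty$ varies monotonically between the cigar and the sphere.

In conclusion, free expansion enhances the scissors mode of a Thomas-Fermi condensate in every harmonic trap, by an asymptotic factor whose optimal lower bound is $\sqrt{3/2}$. A thin disk tilting about a diameter approaches this bound, and thin cigars and nearly spherical clouds give values slightly below 2. Tight confinement along the rotation axis gives an arbitrarily large enhancement that persists at long times, which may be useful for detecting slow rotations of a condensate.

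\end{document}
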